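\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{The critical BBP transition for random band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

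\begin{abstract}
We study the largest eigenvalue of a deformation $H+\theta vv^*$ of a random band matrix, where $v$ is arbitrary and $\theta$ may approach the critical value $1$. Above an explicit window, this eigenvalue is the maximum of the largest eigenvalue of $H$ and an asymptotically independent outlier, whose fluctuations we compute. In dimension one, for band widths $\log^2N\ll b\ll N^{5/6}$, we deduce that the BBP transition is displaced from $\theta=1$ and is of first order: the eigenvector overlap jumps. In dimensions $d\geq3$, for complex Gaussian entries and a coordinate spike, the transition is continuous, but the critical law is the squared positive part of a Gaussian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A low-rank signal added to a large random matrix either pulls an eigenvalue out of the spectrum or leaves the spectral edge where it was. The passage between the two cases is the transition of Baik, Ben Arous and P\'ech\'e \cite{BBP05}. For mean-field matrices it is understood down to the fluctuations at the critical point. This article asks what becomes of that picture when the matrix has a spatial structure. We first fix the model.

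\begin{defn}[Homogeneous random matrix]\label{defn:model}
Fix $C_0\geq1$. Let $S$ be a symmetric stochastic $N\times N$ matrix such that $S(x,y)\leq C_0S^2(x,y)$ for all $x,y$, and such that the permutations preserving $S$ act transitively on the indices. Let $X$ be a Hermitian matrix with independent entries on and above the diagonal such that
\begin{enumerate}[label=(\roman*)]
\item the diagonal entries are identically distributed, and so are the entries above the diagonal;
\item each entry is symmetrically distributed, $\E|X(x,y)|^2=1$, and $\E|X(x,y)|^p\leq(C_0p)^p$ for all $p\geq1$;
\item either $X$ is real ($\beta=1$), or $\E X(1,2)^2=0$ and $X(1,2)$ has the law of its conjugate ($\beta=2$).
\end{enumerate}
We set $H(x,y)=\sqrt{S(x,y)}\,X(x,y)$, $\ \xi=1/S^2(x,x)$, and $\kappa_4=\E|X(1,2)|^4-1-2/\beta$.
\end{defn}

\begin{defn}[Random band matrix]\label{defn:band}
The \emph{band matrix of dimension $d$ and band width $b$} has the index set $(\mathbb Z/L\mathbb Z)^d$ and the profile $S(x,y)=(2b+1)^{-d}\ind{|x-y|_\infty\leq b}$, where $1\leq b<L/2$. Here $N=L^d$ and $\xi=(2b+1)^d$, and the condition on $S$ holds with the constant $2^d$.
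\end{defn}

For a deterministic unit vector $v$, real if $\beta=1$, let
\[
M_\theta=H+\theta vv^*,
\]
and let $u_\theta$ be a unit eigenvector for its largest eigenvalue $\lmax(M_\theta)$. Both $v$ and $\theta$ may depend on $N$. For Wigner matrices, where $S\equiv1/N$, the following is known under various hypotheses on the entries.
\begin{enumerate}[leftmargin=*,label=(W\arabic*)]
\item\label{W1} For fixed $\theta>1$, we have $\lmax(M_\theta)\to\theta+\theta^{-1}$ and $|\inn{u_\theta}v|^2\to1-\theta^{-2}$. For fixed $0\leq\theta\leq1$, the limits are $2$ and $0$.
\item\label{W2} Above the window $|\theta-1|=O(N^{-1/3})$, the outlier fluctuates on the scale $(\theta-1)^{1/2}N^{-1/2}$. Its limit law may depend on $v$ and on the entries \cite{CDMF09,KY13}.
\item\label{W3} Inside the window, $N^{2/3}(\lmax(M_\theta)-2)$ converges to a deformed Tracy--Widom law \cite{Pec06,BV13}. The rescaled overlap also has a limit law \cite{BW22,BWZ26}, and the transition is continuous.
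\end{enumerate}

Au \cite{Au23} proved \ref{W1} for one-dimensional band matrices with $b\gg N^\delta$. He left the fluctuations open, observing that their scale depends on the shape of $v$. The law of large numbers has since been extended to sharp sparsity conditions \cite{BCSvH24,GLZ24,GHLZ26}. Geng, Liu and Zou \cite{GLZ24} also found the fluctuations of the outliers for Gaussian entries, fixed $\theta>1$, and perturbations supported on finitely many coordinates. Their Question 2 asks for the limit laws in general, and they single out the difficulty of the critical regime for band matrices.

In that regime the undeformed matrix has a transition of its own. For $d=1$ and unimodular entries, Sodin \cite{Sod10} proved that the edge statistics are those of the GOE or GUE if $b\gg N^{5/6}$, and that they live on the scale $b^{-4/5}$ if $b\ll N^{5/6}$; see \cite{LZ24} for higher dimensions. Liu and Zou \cite{LZ25} extended the eigenvalue statement of \ref{W3} to $b\gg N^{5/6}$. In \cite{LZ26} they studied correlation measures for $\theta\leq1+O(b^{-2/5})$ and found a tricritical point process at $b\asymp N^{5/6}$. We will see that for $b\ll N^{5/6}$ the transition of the largest eigenvalue occurs outside this window, by a different mechanism.

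Our results are expressed through the random walk with transition matrix $S$. For $\gamma>0$, let
\[
\Gamma_\gamma=\sum_{n\geq1}e^{-2\gamma n}S^n,\qquad g_\gamma=\Gamma_\gamma(x,x),\qquad K_\gamma=\min\{\gamma^2/g_\gamma,\ \gamma\sqrt\xi\}.
\]
With $|v|^2$ denoting the vector of entries $|v(x)|^2$, we also define
\[
\cV_\gamma(\omega)=\frac2\beta\sum_{n\geq2}e^{-2\gamma n}\inn\omega{S^n\omega}+\kappa_4e^{-4\gamma}\frac{\|\omega\|_2^2}\xi,\qquad s_\gamma^2=\cV_\gamma(|v|^2).
\]
Constants $c,C>0$ do not depend on $N$, $v$ or $\theta$. ``With high probability'' means with probability tending to one.

\begin{thm}\label{thm:main}
Let $H$ be as in Definition \ref{defn:model}, let $\theta=e^\eps$ with $0<\eps\leq C_0$, and assume that $K=K_\eps\to\infty$. There are a deterministic $\rho=\theta+\theta^{-1}+O(g_\eps)$, not depending on $v$, and a random variable
\[
\Lambda=\rho+(\theta-\theta^{-1})\big(\theta^{-1}\inn v{Hv}+s_\eps Z_N\big)
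\]
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $Z_N$ converges in law to a standard Gaussian. The variable $Z_N$, the variable $\inn v{Hv}/s_\eps$ and the spectrum of $H$ are asymptotically independent.
\item With high probability,
\[
0\leq\lmax(M_\theta)-\max\{\lmax(H),\Lambda\}\leq\eps^2e^{-cK},
\]
and, unless $|\Lambda-\lmax(H)|\leq\eps^2e^{-cK}$,
\[
|\inn{u_\theta}v|^2=(1-\theta^{-2})\big(\ind{\Lambda>\lmax(H)}+o(1)\big).
\]
\item If moreover $K\geq C\log(2+N\eps^3)$, then $\lmax(M_\theta)=\Lambda+o_\pr(\eps s_\eps)$ and $|\inn{u_\theta}v|^2=(1+o_\pr(1))(1-\theta^{-2})$.
\end{enumerate}
\end{thm}

Independence from the spectrum means that the conditional expectation of a bounded Lipschitz test function, given the spectrum, differs from its expectation by $o_\pr(1)$.

The hypothesis $K_\eps\to\infty$ is equivalent to $\eps^2\gg g_\eps$. For Wigner matrices it reads $\eps\gg N^{-1/3}$, which is optimal. For band matrices with $d=1$ and $b\ll N^{5/6}$ it reads $\eps\gg b^{-2/5}$. In the latter case, if $v$ is spread evenly over an interval of $\ell$ sites, then $\Lambda$ fluctuates on the scale
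\[
\eps s_\eps\asymp\Big(\frac\eps{\max\{\ell,\ b\eps^{-1/2}\}}\Big)^{1/2}.
\]
For fixed spikes the result extends to finite rank. This answers the question left in \cite{Au23} for the entries of Definition \ref{defn:model}.

\begin{cor}\label{cor:rank}
Let $\xi\gg\log^2N$. Let $B$ be a deterministic Hermitian matrix, real if $\beta=1$, whose rank and nonzero eigenvalues do not depend on $N$. Let $\theta=e^\eps>1$ be an eigenvalue of multiplicity $p$, let the columns of $V$ be an orthonormal basis of its eigenspace, and put $s^2=\cV_\eps(w)$, where $w$ is the diagonal of $VV^*/p$. Up to errors $o_\pr(s)$, the eigenvalues of $H+B$ near $\theta+\theta^{-1}$ are the $p$ eigenvalues of
\[
\rho I+(\theta-\theta^{-1})\big(\theta^{-1}V^*HV+\mathbf Z\big).
\]
The centered Hermitian matrix $\mathbf Z/s$ is asymptotically Gaussian and independent of $V^*HV/s$. For unit vectors $a,a'$, real if $\beta=1$, and with $\circ$ the entrywise product,
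\[
\Cov(\inn a{\mathbf Za},\inn{a'}{\mathbf Za'})=\cV_\eps(Va\circ\overline{Va'})+o(s^2).
\]
\end{cor}

Our main application is to the critical regime in dimension one. Define the random numbers $\eps_*\geq0$ and $\theta_*=e^{\eps_*}$ by
\[
\theta_*+\theta_*^{-1}=\max\{2,\lmax(H)\}.
\]
We write $t_+=\max\{t,0\}$ and let $Z$ denote a standard Gaussian.

\begin{thm}[A first order transition]\label{thm:one}
Let $H$ be a band matrix with $d=1$ and $\log^2N\ll b\ll N^{5/6}$.
\begin{enumerate}[label=(\roman*)]
\item We have $\eps_*\to0$ and $b^{2/5}\eps_*\to\infty$ in probability. If $b\geq N^\delta$ for a fixed $\delta>0$, then with high probability $\eps_*\asymp\big(b^{-1}\log(N/b^{6/5})\big)^{2/5}$.
\item For any $v$, any fixed real $t\neq1$ and $\theta=1+t\eps_*$, we have in probability
\[
\frac{\lmax(M_\theta)-2}{\eps_*^2}\to\max\{1,t_+^2\},\qquad\frac{|\inn{u_\theta}v|^2}{\eps_*}\to2t\,\ind{t>1}.
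\]
\item Suppose that $b\geq N^\delta$ and that $v$ is supported in an interval of length $O(b)$. For fixed real $t$ and $\theta=\theta_*+ts_{\eps_*}$, we have in law
\[
\Big(\frac{\lmax(M_\theta)-\lmax(H)}{2\eps_*s_{\eps_*}},\ \frac{|\inn{u_\theta}v|^2}{2\eps_*}\Big)\to\big((t+Z)_+,\ \ind{t+Z>0}\big).
\]
\end{enumerate}
\end{thm}

On the scale of the critical region, the overlap therefore jumps from $0$ to its full supercritical value, and at the critical point its limit is a Bernoulli variable. The transition is a level crossing. The extreme eigenvalues of $H$ lie far out in the tail of the density of states and hardly interact with $v$. The would-be outlier $\Lambda$ is already sharply defined for $\theta<\theta_*$, and it appears at the top when it overtakes them. In higher dimensions a localized spike behaves differently.

\begin{thm}[A Gaussian critical law]\label{thm:high}
Let $H$ be a band matrix with $d\geq2$ and $1\ll\xi\ll N^{2/3}$, let $X$ be a GUE matrix, and let $v$ be a coordinate vector. Define $\eps$ by $g_\eps=\eps^2$, so that $\eps^2\asymp\xi^{-1}\log\xi$ for $d=2$ and $\eps^2\asymp\xi^{-1}$ for $d\geq3$. There are random variables $Z_N$ converging in law to $Z$ such that, for fixed real $t$ and $\theta=1+t\eps$,
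\[
\lmax(M_\theta)=\max\big\{\lmax(H),\ 2+\eps^2(t+Z_N)_+^2\big\}+o_\pr(\eps^2).
\]
If $d\geq3$ and $\xi\gg\log^4N$, then in law
\[
\Big(\frac{\lmax(M_\theta)-2}{\eps^2},\ \frac{|\inn{u_\theta}v|^2}\eps\Big)\to\big((t+Z)_+^2,\ 2(t+Z)_+\big).
\]
\end{thm}

We now outline the proofs. An eigenvalue of $M_\theta$ above $\lmax(H)$ solves $\theta\inn v{(z-H)^{-1}v}=1$. Near the transition the resolvent has poles on both sides of the relevant value of $z$, so we replace it by a polynomial of degree about $K/\eps$. A deterministic comparison (Lemma \ref{lem:compare}) shows that the error only produces the maximum with $\lmax(H)$. We then need the cumulants of Chebyshev polynomials of $H$ in the vector state $v$, up to this degree. Lemma \ref{lem:diagrams} bounds them in terms of one combinatorial parameter and relative to the fluctuation scale of the given $v$. These two lemmas are the main new tools.

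\begin{rem}[Earlier ideas]
The reduction of Chebyshev moments to diagrams goes back to \cite{FS10,Sod10}. An exact expansion for Gaussian profiles and estimates by spanning forests appear in \cite{LZ25,LZ26}. The count of inner and outer nodes is adapted from \cite{Au23}, and counting diagrams by comparison with a small GOE matrix is an idea of \cite{BvH16}. The upper bound in Theorem \ref{thm:one}(i) corresponds to Sodin's tail estimate for unimodular entries. Discontinuous BBP transitions are known to arise from nonconvex potentials \cite{BaW11}, and they have been predicted for spectral densities that vanish quickly at the edge \cite{BBCR26}. Here the limiting density is the semicircle, and the discontinuity comes from the geometry.
\end{rem}

\begin{rem}[What is not proved]
We do not determine the limit law of $\lmax(H)$ for $b\ll N^{5/6}$; Theorem \ref{thm:main} reduces the deformed problem to that one. If $\eps$ is within a constant factor of $\eps_*$ and $v$ is very spread out, the error $\eps^2e^{-cK}$ may exceed $\eps s_\eps$. In that case we locate the outlier up to this error but do not resolve its Gaussian fluctuations.
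\end{rem}

\section{Background}

Inner products are conjugate linear in the first argument. Let $\mathcal G$ be the group generated by the diagonal sign matrices and the permutation matrices preserving $S$. Conjugation by $\mathcal G$ preserves the law of $H$. Hence $\E P(H)$ is a multiple of the identity for every polynomial $P$. Throughout, $\gamma$ ranges over a bounded subset of $(0,\infty)$.

\begin{lemma}[Kernels]\label{lem:kernels}
Let $w$ be a probability vector, $\sigma_\gamma^2=\inn w{\Gamma_\gamma w}$, and $A_\gamma=\sum_{l\geq1}e^{-4\gamma(l-1)}S^{2l}$. Then $A_\gamma$ is positive semidefinite, its row sums are at most $C/\gamma$, and $A_\gamma\asymp\Gamma_\gamma$ entrywise. For $A\in\{A_\gamma,S^2\}$,
\begin{equation}\label{eq:kernels}
A(x,y)\leq Cg_\gamma,\quad\inn w{Aw}\leq C\sigma_\gamma^2,\quad\|Aw\|_\infty\leq C\sigma_\gamma\sqrt{g_\gamma},\quad\|w\|_2\leq\sigma_\gamma/\sqrt{g_\gamma}.
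\end{equation}
Moreover $S(x,y)\leq C/\xi\leq Cg_\gamma$, $\ c/(N\gamma)\leq\sigma_\gamma^2\leq Cg_\gamma$, and $\cV_\gamma(w)\asymp\sigma_\gamma^2$. The quantities $g_\gamma$ and $\sigma_\gamma$ decrease in $\gamma$, and they change by a bounded factor when $\gamma$ is halved.
\end{lemma}

\begin{proof}
We have $S^n\leq C_0S^{n+1}$ entrywise for $n\geq1$, which gives $A_\gamma\asymp\Gamma_\gamma$. The first and third bounds in \eqref{eq:kernels} follow from the Cauchy--Schwarz inequality for the form $A$, whose diagonal is constant. The second follows from $S^2\leq A_\gamma$, and the fourth from keeping only the diagonal of $\Gamma_\gamma$. The lower bound on $\sigma_\gamma$ follows from $\|S^lw\|_2^2\geq1/N$. Since $\kappa_4\geq-2/\beta$ and $\inn w{S^2w}\geq\|w\|_2^2/\xi$, we have $\sum_{n\geq3}e^{-2\gamma n}\inn w{S^nw}\leq\cV_\gamma(w)\leq C\sigma_\gamma^2$, and the left side is at least $c\sigma_\gamma^2$. Finally, $A_{\gamma/2}\leq2A_\gamma$ as quadratic forms.
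\end{proof}

\begin{eg}[Band profiles]
The standard local limit estimates, which are uniform in $b$, give
\begin{equation}\label{eq:heat}
c\,\xi^{-1}n^{-d/2}\,\ind{|x-y|_\infty\leq cb\sqrt n}\leq S^n(x,y)\leq C\big(\xi^{-1}n^{-d/2}+N^{-1}\big).
\end{equation}
The kernel is a tensor power of the one-dimensional kernel, for which the upper bound follows by Fourier inversion and the lower bound by unimodality; compare \cite[Section 3]{Sod10}. In particular, $g_\gamma\asymp1/(b\sqrt\gamma)$ when $d=1$ and $\gamma\geq b^2/N^2$.
\end{eg}

\begin{defn}[Chebyshev polynomials]
Let $\mu$ be the semicircle law on $[-2,2]$. Its orthonormal polynomials are
\[
U_n(x)=\sum_l(-1)^l\binom{n-l}lx^{n-2l}.
\]
They satisfy $|U_n|\leq n+1$ on $[-2,2]$ and $U_iU_n=U_{n-i}+U_{n-i+2}+\dots+U_{n+i}$ for $i\leq n$. For $z=2\cosh\alpha$ with $\alpha>0$,
\[
U_n(z)=\sum_{i=0}^ne^{(n-2i)\alpha},\qquad\int\frac{U_n(x)}{z-x}\,\mu(dx)=e^{-(n+1)\alpha}.
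\]
We write $Y_n=Y_n(v)=\inn v{U_n(H)v}$. For an integer $T\geq2$, let $Q=\sum_{n<T}(n+1)U_n$. The formulas above give
\begin{equation}\label{eq:Q}
\int Q^2d\mu=Q(2)\asymp T^3,\qquad Q(2\cosh\alpha)\geq cT^3e^{T\alpha/4},
\end{equation}
and $Q^2=\sum_{n\leq2T-2}q_nU_n$ with $0\leq q_n\leq C(n+1)T^3$.
\end{defn}

\begin{defn}[Gluings]
Take $r$ disjoint directed paths with $n_1,\dots,n_r\geq1$ \emph{steps}. Their endpoints are \emph{outer nodes}, and their other points are \emph{inner nodes}. A \emph{gluing} partitions the steps into blocks of even size and specifies, in each block, which steps agree in direction with the first one. Identifying the steps of each block accordingly produces a multigraph with one edge $e$ per block, whose vertices are classes of nodes.

An edge is \emph{light} if its block has size $|e|=2$, and \emph{heavy} otherwise. A vertex is \emph{marked} if it contains an outer node. The gluing is \emph{admissible} if no block consists of exactly two consecutive steps of a path. It is \emph{connected} if the blocks link all $r$ paths. Its \emph{excess} is
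\[
k=\#\{\text{inner nodes}\}-2\,\#\{\text{unmarked vertices}\}.
\]
\end{defn}

Given vectors $v_i,v_i'$ for $i\leq r$, the \emph{weight} of a gluing is
\[
\sum_\phi\ \prod_{i=1}^r\overline{v_i(\phi(\mathrm{start}_i))}\,v_i'(\phi(\mathrm{end}_i))\prod_ec_e\,S(\phi(e))^{|e|/2}.
\]
The sum is over all labelings $\phi$ of the vertices by indices, injective or not. If the ends of $e$ have labels $x\neq y$, then $c_e$ is the joint cumulant of $|e|$ variables, each equal to $X(x,y)$ or $X(y,x)$ according to the direction of the step. If $x=y$, we assign the cumulant of $X(x,x)$ to a single choice of directions, the opposite one when $e$ is light, and we assign $0$ to the others. The moment assumption gives $|c_e|\leq C^{|e|}|e|!$. A light edge has $c_e=1$ for opposite directions and $c_e=\ind{\beta=1,\ x\neq y}$ for equal directions.

\begin{lemma}[Expansion]\label{lem:expansion}
The joint cumulant of the variables $\inn{v_i}{U_{n_i}(H)v_i'}$, $i\leq r$, is the sum of the weights of the connected admissible gluings.
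\end{lemma}

\begin{proof}
By the moment--cumulant formula and the symmetry of the entries, $\E\prod_i\inn{v_i}{H^{n_i}v_i'}$ is the sum of the weights of all gluings. Since $\E H^2=I$, prescribing that two consecutive steps form a block amounts to deleting them. There are $\binom{n-l}l$ ways to choose $l$ disjoint pairs of consecutive steps among $n$. By inclusion--exclusion, replacing $H^{n_i}$ with $U_{n_i}(H)$ therefore leaves exactly the admissible gluings. The weights factor over classes of linked paths, so the cumulant keeps the connected ones.
\end{proof}

We next remove the long chains from an admissible gluing. An inner node carries two ends of steps, an outer node carries one, and each half-edge of $e$ carries $|e|$. So a marked vertex contains an even number of outer nodes. By admissibility, no inner node joins a light half-edge to itself. So every unmarked vertex contains at least two nodes, and $k\geq0$. Also $k+r$ is even, because the number of steps is.

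An unmarked vertex with exactly two nodes is either a leaf on an edge of size four, or a \emph{transit vertex}, at which both steps of one light edge continue into another light edge. Erasing the transit vertices merges chains of light edges into single light edges and preserves $k$. We call the result \emph{reduced}. The original gluing is determined by the reduced one and the lengths $l_e\geq1$ of its light edges.

In a reduced gluing, call a vertex \emph{essential} if it is marked or contains at least three nodes. Every other vertex is a leaf joined to an essential vertex by a heavy edge. The essential vertices contain at most $3k$ inner nodes, and every step has an end at one of them. Hence
\begin{equation}\label{eq:size}
\text{a reduced gluing has at most $2r+6k$ steps.}
\end{equation}

\section{Proofs of the main results}

\subsection{Cumulants of vector states}

In this subsection $w$ is a probability vector with $|v_i|^2,|v_i'|^2\leq Cw$ entrywise, and constants may depend on $r$. \emph{In bounds for $r=1$, the symbol $\sigma_\gamma$ stands for $\sqrt{g_\gamma}$.} Let $\cW_k(\gamma)$ be the sum of $e^{-\gamma(n_1+\dots+n_r)}|\text{weight}|$ over all $n_1,\dots,n_r$ and all connected admissible gluings of excess $k$.

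\begin{lemma}[Diagram bound]\label{lem:diagrams}
We have $\cW_0(\gamma)\leq C\sigma_\gamma^r$ and, for $k\geq1$,
\[
\cW_k(\gamma)\leq C^k\sigma_\gamma^r\Big(\frac{kg_\gamma}{\gamma^2}+\frac{k^2}{\xi\gamma^2}\Big)^{k/2}.
\]
The part of $\cW_k(\gamma)$ coming from gluings with a heavy edge obeys the same bound with the extra factor $(\xi g_\gamma)^{-1}$.
\end{lemma}

\begin{proof}
We drop the subscript $\gamma$. Consider reduced gluings with $m$ steps, $\nu$ unmarked vertices and $E=m/2-j$ edges. Then $m=r+k+2\nu$, and so $E-\nu=(k+r)/2-j$.

\emph{Counting.} We claim that, for given $k$ and $j$,
\begin{equation}\label{eq:count}
\sum_{\text{reduced gluings}}\ \prod_e|e|!\leq C^{k+1}(k+1)^{k/2+j}.
\end{equation}
Fix the lengths $m_1,\dots,m_r$ of the paths; for given $m$ there are at most $2^m$ choices. Let $G$ be an $m\times m$ GOE matrix with off-diagonal variance one. Wick's formula gives
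\[
\sum_{\text{gluings into pairs}}m^{\#\{\text{unmarked vertices}\}}=\E\prod_iG^{m_i}(1,1)\leq\E\|G\|^m\leq(Cm)^{m/2}.
\]
So at most $C^mm^{m/2-\nu}$ gluings into pairs have $\nu$ or more unmarked vertices.

The factor $\prod|e|!$ counts linear orderings of the blocks. An ordering splits each block into a list of pairs, and this splitting does not decrease the number of unmarked vertices. To recover the ordered gluing from the pairs, we arrange the $m/2$ pairs into $m/2-j$ lists, and then choose orders and directions. These can be done in at most $2^mm^j$ and $2^m$ ways respectively. Since $m/2-\nu=(k+r)/2$ and $j\leq(k+r)/2$, the claim follows from \eqref{eq:size}.

\emph{One reduced gluing.} Sum over the lengths of the light edges. Each light edge then contributes a kernel bounded by $\sum_le^{-2\gamma l}S^l\leq CA_\gamma$. A heavy edge contributes at most $C^{|e|}|e|!\,\xi^{1-|e|/2}S^2$. Set aside the factor $C^m\xi^{-j}\prod|e|!$. What remains is a sum over labelings, with a kernel $A_\gamma$ or $S^2$ on each edge and a positive power of $w$ at each marked vertex. These powers add up to $r$. With $\eta=\sigma/\sqrt g$, we claim that this sum is at most
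\begin{equation}\label{eq:one}
C^m\gamma^{-k}\eta^rg^{E-\nu}.
\end{equation}

Choose a spanning forest in which each tree contains exactly one marked vertex, with as few light edges as possible. It has one light edge for each component of the heavy subgraph that contains no marked vertex. Each such component contains an unmarked vertex with at least three nodes, so there are at most $k$ of them. Dividing the kernels of the forest by their row sums therefore costs at most $C^m\gamma^{-k}$. It turns them into commuting stochastic matrices that are positive semidefinite.

Let $r'$ be the number of marked vertices. Of the $E-\nu$ edges outside the forest, choose $r'-1$ \emph{bridges} that complete it to a spanning tree, and bound each of the others by $Cg$. If $r'=1$, the remaining sum is $\sum_xw(x)^r\leq\eta^r$, as required.

If $r'\geq2$, bound the $r-r'$ surplus factors of $w$ by $\eta$. Take a tree of the forest that meets only one bridge, with kernel $A$. Summing over the labels of this tree gives an entry of $APw=PAw$, where $P$ is a product of the stochastic kernels. By \eqref{eq:kernels}, this is at most $C\eta g$. Remove trees in this way until two remain. The last sum has the form $\inn w{PAP'w}$, which is at most $\inn w{Aw}\leq C\eta^2g$. This proves \eqref{eq:one}.

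\emph{Summation.} We have $\xi^{-j}\gamma^{-k}\eta^rg^{E-\nu}=\sigma^r(g/\gamma^2)^{k/2}(\xi g)^{-j}$. By \eqref{eq:count}, the total for given $k$ and $j$ is at most
\[
C^{k+1}\sigma^r\Big(\frac{(k+1)g}{\gamma^2}\Big)^{k/2}\Big(\frac{k+1}{\xi g}\Big)^j.
\]
Now sum over $0\leq j\leq(k+r)/2$, using $\xi g\geq c$. The gluings with a heavy edge are those with $j\geq1$.
\end{proof}

Given $\eps$ and $T$, call a sequence $(a_n)$ \emph{tame} if it is supported on $1\leq n\leq2T$ and $|a_n|\leq e^{-\eps n/16}$. From now on $g$, $\sigma$ and $K$ without subscripts are evaluated at $\eps$. For $K\geq1$, the bound $1/\xi\leq Cg$ gives
\begin{equation}\label{eq:K}
cK^{-1}\leq\sqrt g/\eps\leq K^{-1/2}.
\end{equation}

\begin{lemma}[Tame sums]\label{lem:tame}
There are constants $c_r\in(0,1)$ such that the following holds when $1\leq T\eps\leq c_rK$. In the joint cumulant of $r$ sums $\sum_na_n^{(i)}\inn{v_i}{U_n(H)v_i'}$ with tame coefficients, the gluings with $k\geq1$ contribute $O(\sigma^r\sqrt g/\eps)$. In particular, if $1\leq T\eps\leq\min\{c_1,c_2\}K$, then
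\[
\E\sum_na_nY_n=O(g/\eps),\qquad\Var\sum_na_nY_n=O(\sigma^2).
\]
\end{lemma}

\begin{proof}
For each $k$ with $1\leq k\leq2rT$, take $\gamma=\max\{\eps/16,k/T\}$. The product of the coefficients is at most $e^{2rk}e^{-\gamma\sum n_i}$. We have $g_\gamma\leq Cg$, $\sigma_\gamma\leq C\sigma$, and $k/\gamma\leq16\min\{k,T\eps\}/\eps$. By Lemma \ref{lem:diagrams}, excess $k$ contributes at most
\[
\sigma^r\big(C\min\{k,T\eps\}/K\big)^{k/2}.
\]
For small $c_r$, the sum over $k\geq2$ is $O(\sigma^r/K)$. Lemma \ref{lem:diagrams} bounds the term $k=1$ directly by $C\sigma^r\sqrt g/\eps$. We conclude by \eqref{eq:K}.
\end{proof}

\begin{lemma}[Central limit theorem]\label{lem:clt}
Suppose that $1\ll T\eps\leq c_2K$, and put
\[
\mathcal Z(v)=\sum_{n=2}^{2T}e^{-\eps n}\big(Y_n(v)-\E Y_n(v)\big).
\]
For any fixed number of unit vectors with $|v|^2\leq Cw$, the variables $\mathcal Z(v)/\sigma$ are asymptotically jointly Gaussian and independent of the variables $Y_1(v)/\sigma$, and
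\begin{equation}\label{eq:cov}
\Cov(\mathcal Z(v),\mathcal Z(v'))=\cV_\eps(v\circ\overline{v'})+o(\sigma^2).
\end{equation}
For $w=|v|^2$, the pair $(Y_1(v),\mathcal Z(v))/\sigma$ is asymptotically independent of the spectrum of $H$.
\end{lemma}

\begin{proof}
In a reduced gluing with $k=0$, no marked vertex contains an inner node, and every unmarked vertex is a leaf on an edge of size four. So the connected admissible gluings of excess zero are the following:
\begin{enumerate}[label=(\alph*)]
\item $r$ paths of length one that form a single block;
\item two paths of the same length $n$, glued along their whole length in opposite or in equal directions;
\item two paths of length two that form a single block, with the two middle nodes forming a leaf.
\end{enumerate}
Put $\omega=v\circ\overline{v'}$. In (b), opposite directions give the weight $\inn\omega{S^n\omega}$. Equal directions give $0$ if $\beta=2$, and $\inn\omega{(S-S(1,1)I)^n\omega}$ if $\beta=1$. The last kernel differs from $S^n$ by at most $Cn\xi^{-1}S^{n-1}$ entrywise, and $n\leq2T\leq C\sqrt\xi$. The weight in (c) is $(\kappa_4+O(1/\xi))\|\omega\|_2^2/\xi$. The terms $n>2T$ of $\cV_\eps(\omega)$ total $O(e^{-2T\eps}\sigma^2)$. Together with Lemma \ref{lem:tame}, this proves \eqref{eq:cov}.

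Next replace $T$ by $\min\{T,\lfloor\sqrt K/\eps\rfloor\}$. The discarded coefficients are $o(1)$ times a tame sequence, so $\mathcal Z(v)$ changes by $o(\sigma)$ in $L^2$. Lemma \ref{lem:tame} now applies for every fixed $r$. By the list above, every normalized cumulant involving a variable $\mathcal Z$ tends to zero, except for the covariances \eqref{eq:cov}. The variables $Y_1(v)/\sigma$ are sums of independent terms and have uniformly bounded exponential moments near the origin. So all subsequential limits are determined by their moments, and the first assertion follows.

For the last assertion, write $\zeta(v)=(Y_1(v),\mathcal Z(v))/\sigma$, and let $\varphi$ be bounded and Lipschitz. Let $O$ be uniform on $\mathcal G$ and put $v'=Ov$. The conditional law of $\zeta(Ov)$ given the spectrum does not depend on $O$. Averaging over $O$ gives
\[
\Var\E\big[\varphi(\zeta(v))\mid\operatorname{spec}H\big]\leq\E_O\Cov\big(\varphi(\zeta(v)),\varphi(\zeta(v'))\big).
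\]
It suffices to show that $\zeta(v)$ and $\zeta(v')$ are asymptotically independent for typical $O$. We apply the first assertion with $(|v|^2+|v'|^2)/2$ in place of $w$, which changes $\sigma$ by a bounded factor.

The random signs and transitivity give $\E_O\inn\omega{S^n\omega}=S^n(1,1)/N$ for $n\geq0$. Also $|\inn\omega{S^{2l+1}\omega}|\leq\inn\omega{S^{2l}\omega}$. Therefore $\E_O|\cV_\eps(\omega)|\leq Cg/N=o(\sigma^2)$. Finally, summing over the independent entries shows that a mixed cumulant of order $r$ of $Y_1(v)$ and $Y_1(v')$ is at most
\[
C\sigma^{r-2}\big(\|\omega\|_2\|S\omega\|_2+\|\omega\|_2^2/\xi\big).
\]
Here for $r\geq4$ we used $S(x,y)|\omega(x)\omega(y)|\leq C\|\omega\|_2^2/\xi$. The bracket has mean $O(N^{-1}\xi^{-1/2})=o(\sigma^2)$. Thus all mixed cumulants of $\zeta(v)$ and $\zeta(v')$ tend to zero in probability with respect to $O$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

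For $z=2\cosh\alpha>2$, define the polynomial
\[
f_z(x)=\frac{1-Q(x)^2/Q(z)^2}{z-x},
\]
and put
\[
\Phi(\alpha)=\inn v{f_z(H)v},\qquad R(\alpha)=\frac{\|Q(H)v\|_2^2}{Q(z)^2},\qquad F(z)=\inn v{(z-H)^{-1}v}.
\]
The function $R$ decreases in $\alpha$. If $z>\lmax(H)$, then
\begin{equation}\label{eq:remainder}
0\leq F(z)-\Phi(\alpha)\leq\frac{R(\alpha)}{z-\lmax(H)}.
\end{equation}
The next lemma makes no assumption on the position of $\lmax(H)$.

\begin{lemma}[Comparison]\label{lem:compare}
Let $\theta>0$ and $0<\Delta\leq1$. If $\theta\Phi(\alpha)\geq1$, then $\lmax(M_\theta)\geq z$. If $\theta(\Phi(\alpha)+2R(\alpha)/\Delta)\leq1$, then $\lmax(M_\theta)\leq\max\{z,\lmax(H)+\Delta\}$.
\end{lemma}

\begin{proof}
For $y>\lmax(H)$, the differences $\lmax(M_\theta)-y$ and $\theta F(y)-1$ have the same sign. The first claim follows from \eqref{eq:remainder} if $z>\lmax(H)$, and it is trivial otherwise.

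For the second claim, let $y=\max\{z,\lmax(H)+\Delta\}$ and $q=Q/Q(z)$. For $x\leq y-\Delta$,
\[
\frac1{y-x}=\frac{z-x}{y-x}f_z(x)+\frac{q(x)^2}{y-x}.
\]
If $f_z(x)\geq0$, the first term on the right is at most $f_z(x)$. Since $|q|\leq1$ on $[-2,z]$ and $q\geq1$ on $[z,\infty)$, the case $f_z(x)<0$ forces $x<-2$. The first term is then negative, while $f_z(x)\geq-q(x)^2/4$. In both cases $(y-x)^{-1}\leq f_z(x)+2q(x)^2/\Delta$. Hence $\theta F(y)\leq1$.
\end{proof}

Suppose now that $K$ is large. Set $T=\lfloor\min\{c_1,c_2\}K/\eps\rfloor$ and $I=[\eps/2,2\eps]$. We have $f_z=\sum_{n\leq2T}a_n(\alpha)U_n$, where
\[
a_n(\alpha)=e^{-(n+1)\alpha}-\chi_n(\alpha),\qquad\chi_n(\alpha)=\int\frac{Q(x)^2U_n(x)}{Q(z)^2(z-x)}\,\mu(dx).
\]
For $\alpha\in I$, $i\leq2$ and $|x|\leq2$, we have $|\partial_\alpha^iQ(z)|\leq T^iQ(z)$ and $|\partial_\alpha^i(z-x)^{-1}|\leq C\eps^{-2-i}$. So \eqref{eq:Q} gives
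\begin{equation}\label{eq:chi}
|\partial_\alpha^i\chi_n|\leq C(n+1)T^{i-3}\eps^{-2}e^{-T\eps/4}.
\end{equation}
It follows that $(\eps^i\partial_\alpha^ia_n)_{1\leq n\leq2T}$ is a bounded multiple of a tame sequence. By \eqref{eq:K}, it also follows that $\eps^i|\partial_\alpha^i\chi_0|\leq C\eps e^{-T\eps/4}\leq Cg/\eps$. Put $\Psi(\alpha)=\Phi(\alpha)-e^{-\alpha}$. Lemma \ref{lem:tame} yields
\begin{equation}\label{eq:Psi}
|\E\,\eps^i\partial_\alpha^i\Psi|\leq Cg/\eps,\qquad\Var(\eps^i\partial_\alpha^i\Psi)\leq C\sigma^2\qquad(\alpha\in I,\ i\leq2).
\end{equation}
The same lemma, applied to the coefficients $q_n$, gives
\[
\E\|Q(H)v\|_2^2\leq CT^3+CT^4e^{T\eps/8}g/\eps\leq CT^3e^{T\eps/8}.
\]
Divide by $Q(2\cosh(\eps/2))^2$, and recall that $\E Q(H)^2$ is scalar and that $Q$ increases on $[2,\infty)$. We obtain
\begin{equation}\label{eq:tail}
\E R(\eps/2)\leq C\eps^3e^{-T\eps/8},\qquad\pr\big(\lmax(H)\geq2\cosh(\eps/2)\big)\leq CN\eps^3e^{-T\eps/8}.
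\end{equation}

\begin{prop}\label{prop:max}
Let $\Delta=\eps^2e^{-T\eps/64}$. With probability at least $1-CK^{-1/4}$, the following holds for all $\vartheta$ with $\log\vartheta\in[2\eps/3,3\eps/2]$. The equation $\vartheta\Phi(\alpha)=1$ has a unique root $\alpha(\vartheta)\in I$, and $\alpha(\vartheta)=(1+O(K^{-1/4}))\log\vartheta$. With $\Lambda(\vartheta)=2\cosh\alpha(\vartheta)$,
\begin{equation}\label{eq:max}
0\leq\lmax(M_\vartheta)-\max\{\lmax(H),\Lambda(\vartheta)\}\leq\Delta.
\end{equation}
If also $\log\vartheta\in[0.7\eps,1.4\eps]$ and $|\Lambda(\vartheta)-\lmax(H)|\geq C\eps\sqrt\Delta$, then
\[
|\inn{u_\vartheta}v|^2=(1-\vartheta^{-2})\big(\ind{\Lambda(\vartheta)>\lmax(H)}+O(K^{-1/4})\big).
\]
\end{prop}

\begin{proof}
The inequality $\sup_I|f|\leq|I|^{-1}\int_I|f|+\int_I|f'|$ and \eqref{eq:Psi} give $\E\sup_I(|\Psi|/\eps+|\Psi'|)\leq C\sqrt g/\eps\leq CK^{-1/2}$. With the stated probability we therefore have
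\[
\sup_I(|\Psi|/\eps+|\Psi'|)\leq K^{-1/4},\qquad\sup_IR\leq\eps^3e^{-T\eps/16}.
\]
On this event $\Phi$ is strictly decreasing on $I$. The claims about $\alpha(\vartheta)$ follow, and
\[
\Lambda'(\vartheta)=(1+O(K^{-1/4}))(1-\vartheta^{-2}).
\]
Lemma \ref{lem:compare} at $z=\Lambda(\vartheta)$ gives the lower bound in \eqref{eq:max}. At $z=\Lambda(\vartheta)+\Delta$ we have $\Phi\leq\vartheta^{-1}-c\Delta/\eps$, whereas $2R/\Delta\leq2e^{-T\eps/32}\Delta/\eps$. So the same lemma gives the upper bound.

The function $\vartheta\mapsto\lmax(M_\vartheta)$ is convex, and $|\inn{u_\vartheta}v|^2$ is a subgradient. Hence the overlap lies between the left and right difference quotients with step $\sqrt\Delta$. Under the last hypothesis, the same term attains the maximum in \eqref{eq:max} at all three points involved. So the quotients are those of $\Lambda$, or of a constant, up to an error $O(\sqrt\Delta)$.
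\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda=\Lambda(\theta)$ on the event of Proposition \ref{prop:max}, and define it arbitrarily elsewhere. The proposition proves (ii).

By \eqref{eq:Psi}, the equation $\theta\,\E\Phi(\alpha)=1$ has a unique root $\alpha_0\in I$, and $\alpha_0=\eps+O(g/\eps)$. This root does not depend on $v$. Put $\rho=2\cosh\alpha_0$. The mean value theorem gives
\[
\Lambda-\rho=(1+o_\pr(1))(\theta^2-1)\big(\Phi(\alpha_0)-\E\Phi(\alpha_0)\big).
\]
By \eqref{eq:chi} and the bound on $\partial_\alpha a_n$, the sequence $(a_n(\alpha_0)-\theta^{-n-1})_{1\leq n\leq2T}$ is $o(1)$ times a tame sequence. Thus
\begin{equation}\label{eq:linear}
\Phi(\alpha_0)-\E\Phi(\alpha_0)=\theta^{-1}\big(\theta^{-1}Y_1+\mathcal Z(v)\big)+o_\pr(\sigma).
\end{equation}
Since $s_\eps\asymp\sigma$, part (i) follows from Lemma \ref{lem:clt}.

Under the hypothesis of (iii), the bound \eqref{eq:tail} shows that $\Lambda-\lmax(H)\geq c\eps^2$ with high probability. Moreover $\eps s_\eps\geq c\eps^2(N\eps^3)^{-1/2}\gg\eps^2e^{-cK}$. So (iii) follows from (ii).
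\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Here $K\asymp\sqrt\xi\gg\log N$. Write $B=WDW^*$, where $D$ is diagonal and invertible and $W=(V,V')$ has orthonormal columns. A number $z>\lmax(H)$ is an eigenvalue of $H+B$ with multiplicity $\dim\ker\mathbf F(z)$, where
\[
\mathbf F(z)=W^*(z-H)^{-1}W-D^{-1}.
\]
By \eqref{eq:remainder}, \eqref{eq:tail} and polarization, we may replace the resolvent by $f_z(H)$ on a fixed neighborhood of $\rho$, with an error $O_\pr(N^{-2})$. On that neighborhood $\mathbf F(z)=e^{-\alpha}I-D^{-1}+o_\pr(1)$. The ordered eigenvalues of $\mathbf F(z)$ decrease strictly in $z$, and only $p$ of them come close to zero. So $H+B$ has at most $p$ eigenvalues near $\rho$.

Let $v$ and $v'$ be columns of $V$ and $V'$, and let $s'=O(\xi^{-1/2})$ be the value of $s_\eps$ for $v'$. The entry $\inn v{f_\rho(H)v'}$ is centered. Polarize it using the vectors $\tau v+\iota\tau^{-1}v'$, where $\iota$ runs over the $2\beta$-th roots of unity and $\tau^4=s'/s$. By \eqref{eq:Psi}, its standard deviation is $O(\tau^2s+\tau^{-2}s')=o(\sqrt s)$.

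Together with \eqref{eq:Psi} and \eqref{eq:linear}, this shows that, uniformly for $|z-\rho|=O(s)$, the Schur complement of $\mathbf F(z)$ on the first $p$ coordinates equals
\[
\theta^{-1}\big(\theta^{-1}V^*HV+\mathbf Z\big)-\frac{z-\rho}{\theta^2-1}I+o_\pr(s).
\]
Here $\mathbf Z$ is defined by $\inn a{\mathbf Za}=\mathcal Z(Va)$. By continuity, each of the $p$ ordered eigenvalues of the Schur complement vanishes within $o_\pr(s)$ of the claimed location. Lemma \ref{lem:clt} gives the law of $\mathbf Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}

The remaining ingredient is a lower bound on $\lmax(H)$.

\begin{lemma}\label{lem:lower}
Let $d=1$ and $1\ll b\ll N^{5/6}$. Put $h=\lfloor c_0\min\{\log b,\log(N/b^{6/5})\}\rfloor$, where $c_0>0$ is a small constant. Then $\eps_*\geq c(h/b)^{2/5}$ with high probability.
\end{lemma}

\begin{proof}
Let $C_1$ be a large constant, and put
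\[
T=\lceil b^{2/5}\rceil,\qquad\ell=\lceil(C_1b/h)^{2/5}\rceil,\qquad n=24h\ell+2T+1\asymp h^{3/5}b^{2/5}.
\]
Consider $P=Q^2U_n=\sum_lp_lU_l$. Its coefficients vanish unless $|l-n|\leq2T$, and $0\leq p_l\leq\sum_iq_i\leq CT^5$. Since $n$ is odd,
\begin{equation}\label{eq:even}
\sum_{l\text{ even}}p_l=\sum_{i\text{ odd}}(i+1)q_i=\tfrac12\big(Q(2)^2-Q(-2)^2\big)\geq cT^6.
\end{equation}

We first bound $\E Y_l$ from below, taking for $v$ a coordinate vector. All gluings into pairs have nonnegative weight. The number of rooted orientable cubic maps with one face and genus $h$ is
\[
\frac{2(6h-3)!}{12^h\,h!\,(3h-2)!}\geq(ch)^{2h};
\]
see \cite{WL72,Cha10}. Subdivide the root edge and attach a pendant edge at the new vertex. Reading the face from the leaf gives a reduced gluing of one path, with $4h-1$ trivalent vertices and $6h-2$ edges besides the pendant one.

Give each of these $6h-2$ edges a length in $(\ell,2\ell]$. For each even $l\geq24h\ell$, exactly one length of the pendant edge produces a path with $l$ steps. Restrict the labels of the trivalent vertices to lie within $cb\sqrt\ell$ of the label of the neighbor of the leaf. By \eqref{eq:heat}, the gluings into pairs contribute to $\E Y_l$ at least
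\[
(ch)^{2h}\,\ell^{6h-2}\,(b\sqrt\ell)^{4h-2}\,(b\sqrt\ell)^{-(6h-2)}=\ell^{-2}\big(ch\ell^{5/2}/b\big)^{2h}\geq T^{-2}e^h,
\]
provided that $C_1$ is large.

For the error terms, apply Lemma \ref{lem:diagrams} with $r\leq2$ and $\gamma=\max\{k,1\}/n$. On paths with at most $2n$ steps, inserting the factor $e^{-\gamma\sum n_i}$ costs at most $C^{k+1}$. Since $n\leq N^2/b^2$, we have $g_\gamma\asymp1/(b\sqrt\gamma)$. The bracket in the lemma is then at most $C(h/k)^{3/2}+n^2/\xi$, and $n^2/\xi\to0$. So the sum over $k$ costs a factor of at most $e^{Ch}$. This has three consequences.

First, the gluings with a heavy edge contribute at most $C\xi^{-1/2}e^{Ch}$ to $\sum_{l\leq2n}|\E Y_l|$. With \eqref{eq:even}, we get
\[
\E N^{-1}\Tr P(H)\geq cT^4e^h-CT^4b^{-1/10}e^{Ch}\geq c'T^4e^h.
\]
Second, $N^{-1}\Tr P(H)$ is the average of $\inn v{P(H)v}$ over the vectors $v$ with entries $\pm N^{-1/2}$. For these, $\sigma_\gamma^2\leq Cn/N$. Hence
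\[
\Var\big(N^{-1}\Tr P(H)\big)\leq CT^{10}e^{Ch}n/N\leq CT^8e^{C'h}b^{6/5}/N=o(T^8).
\]
Both estimates use that $c_0$ is small. Third, the same computation with $T$ in place of $n$ and $1$ in place of $h$ gives $\sum_{1\leq l\leq2T}|\E Y_l|\leq C\sqrt{g_{1/T}}\leq C/T$. So $\E N^{-1}\Tr Q(H)^2\leq CT^3$.

Since $n$ is odd, $U_n(x)\leq(n+1)e^{n\eps_*}$ for every $x\leq\lmax(H)$. With high probability, therefore,
\[
cT^4e^h\leq N^{-1}\Tr P(H)\leq(n+1)e^{n\eps_*}N^{-1}\Tr Q(H)^2\leq(n+1)e^{n\eps_*}e^{h/2}T^3.
\]
As $n/T\leq Ch^{3/5}$, this gives $n\eps_*\geq h/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
For $b^{-2/5}\leq\eps\leq1$, we have $K_\eps\asymp\min\{b\eps^{5/2},\eps\sqrt b\}$.

(i) The lower bounds are Lemma \ref{lem:lower}. For the upper bounds use \eqref{eq:tail}. If $\eps$ is fixed, then $K_\eps\gg\log N$, and so $\eps_*\to0$. If $b\geq N^\delta$, take $\eps=(C_2b^{-1}\log(N/b^{6/5}))^{2/5}$. Then $K_\eps\asymp C_2\log(N/b^{6/5})$, and $N\eps^3e^{-cK_\eps}\to0$ for a large constant $C_2$.

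(ii) Choose a deterministic $\eps_0$ with $b^{-2/5}\ll\eps_0\ll(h/b)^{2/5}$. Since $K_{2\eps}\geq2K_\eps$, the events of Proposition \ref{prop:max} for all $\eps=2^i\eps_0\leq1$, $i\geq0$, hold simultaneously with high probability. Uniformly for $\eps_0\leq\log\theta\leq1/2$, we then have
\[
\lmax(M_\theta)=\max\{\lmax(H),\theta+\theta^{-1}\}+o(\log^2\theta).
\]
This proves the first limit for every $t>0$. For $t\leq0$ it follows by monotonicity in $\theta$. The function $t\mapsto\eps_*^{-2}(\lmax(M_{1+t\eps_*})-2)$ is convex, with subgradient $\eps_*^{-1}|\inn{u_\theta}v|^2$. Its limit is differentiable at every $t\neq1$, which gives the second limit.

(iii) By (i), with high probability $\eps_*$ lies in a deterministic interval whose endpoints have bounded ratio. On this interval \eqref{eq:heat} gives $s_\eps^2\asymp g_\eps\asymp\eps^2/K_\eps$. Hence $g_\eps/\eps$, $\ \xi^{-1/2}$ and $\eps e^{-cK_\eps}$ are all $o(s_\eps)$.

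Fix a small $\eta>0$ and split the interval into $O(1/\eta)$ pieces $J=[\eps,(1+\eta)\eps)$. When $\eps_*\in J$, use the function $\Psi$ and Proposition \ref{prop:max} at the left endpoint $\eps$. The equation $e^{-\alpha}+\Psi(\alpha)=1/\theta$ gives
\[
\Lambda(\theta)-\lmax(H)=2\eps_*s_{\eps_*}\Big(t+\frac{\Psi(\alpha(\theta))}{s_{\eps_*}}+o_\pr(1)\Big).
\]
By \eqref{eq:Psi}, the oscillation of $\Psi$ on $[(1-\eta)\eps,(1+2\eta)\eps]$ has second moment $O(\eta^2s_\eps^2)$. So on all pieces simultaneously, $\Psi(\alpha(\theta))=\Psi(\eps)+O_\pr(\sqrt\eta\,s_\eps)$. Also $s_{\eps_*}/s_\eps=1+O(\eta)$.

As in \eqref{eq:linear}, $\Psi(\eps)=\mathcal Z(v)+o_\pr(s_\eps)$. By Lemma \ref{lem:clt}, $\Psi(\eps)/s_\eps$ is asymptotically standard Gaussian and independent of the event $\{\eps_*\in J\}$. Letting $N\to\infty$ and then $\eta\to0$, we find that $(\Lambda(\theta)-\lmax(H))/(2\eps_*s_{\eps_*})$ converges in law to $t+Z$. This limit has no atom at zero, so Proposition \ref{prop:max} gives both coordinates of the claimed limit.
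\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

The parameter $K_\eps$ is now bounded, and we need a better bound on the diagrams. It rests on the absence of tadpole diagrams in the complex case, which was exploited in \cite{LZ24}. Put $d'=\min\{d,3\}$ and
\[
\tilde g_\gamma=\xi^{-1}\gamma^{d'/2-1}+(N\gamma)^{-1}.
\]

\begin{lemma}\label{lem:complex}
In the setting of Theorem \ref{thm:high}, for $r\leq2$ and $k\geq1$,
\[
\cW_k(\gamma)\leq C^k\tilde g_\gamma^{\,r/2}\big(k\tilde g_\gamma/\gamma^2\big)^{k/2}.
\]
\end{lemma}

\begin{proof}
Only gluings into pairs with opposite directions contribute. Fix a reduced one. All marked vertices have the same label, so we merge them into a root. Its degree is $r+D_0$, where $D_0$ is the number of inner nodes in marked vertices.

An inner node cannot join the two ends of a loop, since the two steps of that loop would then have equal directions. At an unmarked vertex of degree three, the three nodes join all three pairs of half-edges, so such a vertex carries no loop. For the same reason, and because $k\geq1$, a root of degree two carries no loop.

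Replace each unmarked vertex of degree $D\geq4$ by a path of $D-2$ trivalent vertices. Replace the root by a path consisting of a root of degree $r$ and $D_0$ trivalent vertices. The old half-edges can be distributed so that no loop remains. Give the new edges length zero. The resulting connected graph has $k$ trivalent vertices, a root of degree at most two, and $(3k+r)/2$ edges. The complement of a spanning tree has $(k+r)/2$ edges.

List the vertices, starting at the root, so that each later one is adjacent to an earlier one. Every vertex then has at most two edges to later vertices. Give these edges different colors from a set of two. Each color class is a forest, and we extend it to a spanning tree. The two spanning trees have disjoint complements $\mathcal C_1$ and $\mathcal C_2$.

Let $p(l)=C(\xi^{-1}(1+l)^{-d'/2}+N^{-1})$, which bounds the entries of $S^l$ for $l\geq1$. Fix the lengths $l_e$. A spanning tree of minimal total length contains all the new edges. Summing the labels along it bounds the weight by the product of $p(l_e)$ over its complement. Since $p$ is decreasing, no other spanning tree gives a smaller product. So the weight is at most $\prod_{e\in\mathcal C_1\cup\mathcal C_2}\sqrt{p(l_e)}$.

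Now sum over all lengths, using $\sum_{l\geq0}e^{-2\gamma l}\sqrt{p(l)}\leq C\sqrt{\tilde g_\gamma/\gamma}$. The result is at most
\[
C^k(\tilde g_\gamma/\gamma)^{(k+r)/2}\gamma^{-(k-r)/2}=C^k\tilde g_\gamma^{\,(k+r)/2}\gamma^{-k}.
\]
The count \eqref{eq:count} with $j=0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
The stated order of $\eps$ follows from \eqref{eq:heat} and $\xi\ll N^{2/3}$. So do the relations $N\eps^3\to\infty$, $\ \tilde g_\eps=o(\eps^2)$ and, for each fixed $c>0$,
\begin{equation}\label{eq:short}
\sum_n\eps n\,e^{-c\eps n}S^n(1,1)=O(\tilde g_\eps).
\end{equation}

Fix $\tau>0$. We work at the scale $\tau\eps$, with $\tilde K=(\tau\eps)^2/\tilde g_{\tau\eps}\to\infty$ and $T=\lfloor c\tilde K/(\tau\eps)\rfloor$. Repeat the proof of Lemma \ref{lem:tame} with Lemma \ref{lem:complex} in place of Lemma \ref{lem:diagrams}. Because $\tilde g_\gamma/\gamma$ is decreasing, the value of $\gamma$ chosen there satisfies $\tilde g_\gamma\leq Ck\tilde g_{\tau\eps}$ and $k\tilde g_\gamma/\gamma^2\leq C\min\{k,T\tau\eps\}/\tilde K$. For real tame coefficients we obtain
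\begin{equation}\label{eq:tame2}
\E\sum_na_nY_n=O(\tilde g_\eps/\eps),\qquad\Var\sum_na_nY_n=\sum_na_n^2S^n(1,1)+o(\eps^2).
\end{equation}
Consequently \eqref{eq:tail} holds at this scale, with the present $T$. In particular, $R(\tau\eps)=o_\pr(\eps^3)$.

Let $\Omega\to\infty$ so slowly that $\Omega\eps\to0$ and $\Omega^2\tilde g_\eps=o(\eps^2)$. By \eqref{eq:short}, $g_{\Omega\eps}=(1+o(1))\eps^2$, and so $K_{\Omega\eps}\geq c\Omega$. Put $T_0=\lfloor1/(\eps\sqrt\Omega)\rfloor$ and
\[
Z_N=\eps^{-1}\sum_{n=1}^{2T_0}e^{-\Omega\eps n}(Y_n-\E Y_n).
\]
Since $Y_1$ is Gaussian, Lemma \ref{lem:clt} at the scale $\Omega\eps$ shows that $Z_N$ converges in law to $Z$.

The differences $a_n(\tau\eps)-e^{-\Omega\eps n}\ind{n\leq2T_0}$ form a bounded multiple of a tame sequence, and they are uniformly $o(1)$ for $n\leq1/(\Omega^2\eps)$. By \eqref{eq:short}, the larger values of $n$ contribute $O(\Omega^2\tilde g_\eps)$ to the variance in \eqref{eq:tame2}. Hence, for each fixed $\tau>0$,
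\begin{equation}\label{eq:Phi}
\Phi(\tau\eps)=1+\eps(Z_N-\tau)+o_\pr(\eps).
\end{equation}

We claim that $\lmax(H)\geq2-o_\pr(\eps^2)$. On the event $\lmax(H)\leq2-\delta\eps^2$, the relations \eqref{eq:remainder} and \eqref{eq:Phi} show that the mean slope of $F$ between $2\cosh(\tau\eps)$ and $2\cosh(2\tau\eps)$ is $-(1+o_\pr(1))/(3\tau\eps)$. On the same event, $F'$ varies by a factor of at most four on $[2,2+\delta\eps^2]$. The choices $\tau=\sqrt\delta/3$ and $\tau=\sqrt\delta/30$ give slopes in the ratio ten, so the event has vanishing probability.

For $\theta=1+t\eps$, we have $\theta\Phi(\tau\eps)=1+\eps(t+Z_N-\tau)+o_\pr(\eps)$. Apply Lemma \ref{lem:compare} with $\Delta=\delta\eps^2$, for $\tau$ in a finite grid of mesh $\delta$ in $(0,1/\delta]$. Letting $N\to\infty$ and then $\delta\to0$, and using the claim when $t+Z_N\leq0$, we obtain the first assertion of the theorem.

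If $d\geq3$, then $\tilde K\asymp\min\{\xi^{1/4},N\eps^3\}$. For $\xi\gg\log^4N$ we have $N\eps^3e^{-c\tilde K}\to0$ for every $\tau$. So $\lmax(H)=2+o_\pr(\eps^2)$ by \eqref{eq:tail}. Thus, for every fixed $t$ and with the same $Z_N$,
\[
\eps^{-2}\big(\lmax(M_{1+t\eps})-2\big)=(t+Z_N)_+^2+o_\pr(1).
\]
The left side is convex in $t$, with subgradient $\eps^{-1}|\inn{u_\theta}v|^2$, and $(t+Z_N)_+^2$ has a Lipschitz derivative. Comparing difference quotients gives $\eps^{-1}|\inn{u_\theta}v|^2=2(t+Z_N)_++o_\pr(1)$.
\end{proof}

\begin{thebibliography}{BCSvH24}
\bibitem[Au23]{Au23} B.~Au, \emph{BBP phenomena for deformed random band matrices}, arXiv preprint, April 2023.
\bibitem[BaW11]{BaW11} J.~Baik and D.~Wang, \emph{On the largest eigenvalue of a Hermitian random matrix model with spiked external source I. Rank 1 case}, Int. Math. Res. Not. IMRN (2011), no.~22.
\bibitem[BBCR26]{BBCR26} D.~Bocchi, G.~Biroli, C.~Cammarota and F.~Ricci-Tersenghi, \emph{Discontinuous BBP transitions}, arXiv:2604.27992.
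\bibitem[BBP05]{BBP05} J.~Baik, G.~Ben Arous and S.~P\'ech\'e, \emph{Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices}, Ann. Probab. \textbf{33} (2005).
\bibitem[BCSvH24]{BCSvH24} A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder and R.~van Handel, \emph{Matrix concentration inequalities and free probability II}, arXiv preprint, 2024.
\bibitem[BV13]{BV13} A.~Bloemendal and B.~Vir\'ag, \emph{Limits of spiked random matrices I}, Probab. Theory Related Fields \textbf{156} (2013).
\bibitem[BvH16]{BvH16} A.~S. Bandeira and R.~van Handel, \emph{Sharp nonasymptotic bounds on the norm of random matrices with independent entries}, Ann. Probab. \textbf{44} (2016).
\bibitem[BW22]{BW22} Z.~Bao and D.~Wang, \emph{Eigenvector distribution in the critical regime of BBP transition}, Probab. Theory Related Fields \textbf{182} (2022).
\bibitem[BWZ26]{BWZ26} Z.~Bao, D.~Wang and Y.~Zhu, \emph{Eigenvector distribution of random matrices under critical finite-rank deformations}, arXiv:2605.30779.
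\bibitem[CDMF09]{CDMF09} M.~Capitaine, C.~Donati-Martin and D.~F\'eral, \emph{The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations}, Ann. Probab. \textbf{37} (2009).
\bibitem[Cha10]{Cha10} G.~Chapuy, \emph{The structure of unicellular maps, and a connection between maps of positive genus and planar labelled trees}, Probab. Theory Related Fields \textbf{147} (2010).
\bibitem[FS10]{FS10} O.~N. Feldheim and S.~Sodin, \emph{A universality result for the smallest eigenvalues of certain sample covariance matrices}, Geom. Funct. Anal. \textbf{20} (2010).
\bibitem[GHLZ26]{GHLZ26} R.~Geng, Z.~He, D.-Z. Liu and G.~Zou, \emph{BBP transition for deformed inhomogeneous random matrices}, arXiv:2610.24796.
\bibitem[GLZ24]{GLZ24} R.~Geng, D.-Z. Liu and G.~Zou, \emph{Outliers for deformed inhomogeneous random matrices}, arXiv:2407.12182.
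\bibitem[KY13]{KY13} A.~Knowles and J.~Yin, \emph{The isotropic semicircle law and deformation of Wigner matrices}, Comm. Pure Appl. Math. \textbf{66} (2013).
\bibitem[LZ24]{LZ24} D.-Z. Liu and G.~Zou, \emph{Edge statistics for random band matrices}, arXiv:2401.00492.
\bibitem[LZ25]{LZ25} D.-Z. Liu and G.~Zou, \emph{Edge universality for inhomogeneous random matrices}, arXiv:2508.17838.
\bibitem[LZ26]{LZ26} D.-Z. Liu and G.~Zou, \emph{Edge universality for inhomogeneous random matrices II: Markov chain comparison and critical statistics}, arXiv:2604.20215.
\bibitem[P\'ec06]{Pec06} S.~P\'ech\'e, \emph{The largest eigenvalue of small rank perturbations of Hermitian random matrices}, Probab. Theory Related Fields \textbf{134} (2006).
\bibitem[Sod10]{Sod10} S.~Sodin, \emph{The spectral edge of some random band matrices}, Ann. of Math. (2) \textbf{172} (2010).
\bibitem[WL72]{WL72} T.~R.~S. Walsh and A.~B. Lehman, \emph{Counting rooted maps by genus I}, J. Combin. Theory Ser. B \textbf{13} (1972).
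\end{thebibliography}

\end{document}
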